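\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\bd}{\partial}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\dist}{dist}

\title[Filling Above the Middle Dimension]{Filling Cycles Above the Middle Dimension in Complex Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
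On a smooth affine variety of complex dimension $n$, every cycle of dimension $k>n$ is a boundary, and the corresponding $L^2$ estimate for forms has a constant independent of the variety. We determine when there is a similar estimate for mass. For $n\le k\le 2n-1$, a filling inequality independent of the variety holds if and only if $k=2n-1$. For every other $k$ in this range, smooth hypersurfaces contain boundaries of arbitrarily small mass, supported in the unit ball, with arbitrarily large filling mass. For $k\le 2n-3$ we also show that the constant in a linear or H\"older filling inequality cannot be bounded in terms of the degree.
\end{abstract}

\maketitle

\section{Introduction}

When a topological theorem guarantees that a cycle bounds, one would like to know how large the bounding chain has to be. In Euclidean space this is answered by the isoperimetric inequality of H. Federer and W. Fleming \cite{FF}. For a $k$-dimensional integral cycle $T$ in a space $X$, put
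\begin{equation*}
\Fill_X(T)=\inf\{\mass(S)\ :\ \bd S=T\},
\end{equation*}
where $S$ ranges over the compactly supported real normal currents in $X$. A lower bound for this number applies in particular to integral fillings.

In a fixed compact semi-algebraic set, cycles of small mass bound (Q. Funk \cite{Funk}), and T. De Pauw and R. Hardt \cite{DPH} proved a linear inequality $\Fill_X(T)\le C_X\mass(T)$ for boundaries. The constants depend on $X$. Over the reals this cannot be avoided, as a dumbbell with a shrinking neck shows.

There are three reasons to expect more from a smooth complex affine variety $X$ of dimension $n$. First, A. Andreotti and T. Frankel \cite{AF} showed, in their proof of the Lefschetz hyperplane theorem, that $H_k(X)=0$ for $k>n$. Second, this vanishing has a uniform $L^2$ version. If $B$ is the ambient unit ball, the method of H. Donnelly and C. Fefferman \cite{DF} and M. Gromov \cite{GromovK} gives
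\begin{equation*}
\|\alpha\|_{L^2}\le C_n\left(\|d\alpha\|_{L^2}+\|d^*\alpha\|_{L^2}\right)
\end{equation*}
for all forms of degree other than $n$ supported in $X\cap B$, whatever the degree or curvature of $X$. Third, $X$ is a minimal submanifold, so its domains satisfy a universal isoperimetric inequality \cite{Allard, MS}.

This leads to the problem of a quantitative Lefschetz theorem for mass. For which $k\ge n$ is there a constant $C$, independent of $X$, with
\begin{equation}\label{eq:question}
\Fill_X(T)\le C\,\mass(T)
\end{equation}
for all $k$-dimensional boundaries $T$ supported in $X\cap B$? The case $k=2n-1$ is classical. We know of no earlier answer for any other $k$, nor of a conjectured answer in print.

In this paper we answer the question for every $k$, and we answer it for all but one value of $k$ when $C$ may depend on the degree.

\begin{enumerate}
\item For $k=2n-1$, the inequality \eqref{eq:question} holds with $C=1/2n$.
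\item For $n\le k\le 2n-2$ and every $\epsilon>0$, some smooth hypersurface $X\subset\C^{n+1}$ contains a boundary $T$, supported in $B$, with $\mass(T)\le\epsilon$ and $\Fill_X(T)\ge 1/\epsilon$.
\item For $n\le k\le 2n-3$ and every $\theta\in(0,1]$, the ratio $\Fill_X(T)/\mass(T)^\theta$ is already unbounded among smooth hypersurfaces of one fixed degree.
\end{enumerate}

\noindent We recall the proof of (1) in Proposition \ref{prop:top}. Statements (2) and (3) are Theorems \ref{thm:free} and \ref{thm:fixed}, and both remain true on the projective closure of $X$ with the Fubini--Study metric. We do not decide whether a constant depending on the degree exists for $k=2n-2$.

The examples are branched covers of $\C^n$ with the pulled back flat metric. For (2) we build a family of Riemann surfaces, parametrized by a ball, in which a cyclic chain of sheets is joined by very many slits. One homology class can be represented near any link of the chain. At each point of the boundary sphere some link is thin, whereas near the center all of them are thick. For (3) we use a double cover, in which the distance between the two sheets is the distance to the nearest branch point. This can be tiny on the whole boundary of a region and of unit size in its middle. Both constructions exploit the fact that a minimum of moduli of holomorphic functions obeys no maximum principle.

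Related lower bounds for spectra in terms of the degree are studied in \cite{GromovS}. The closest negative results that we know are F. Bogomolov's plane curves of large diameter \cite{Bog} and N. Sibony's counterexample to sup-norm estimates for $\bar\bd$ \cite{Sibony}. For the current form of the top-dimensional inequality, see M. Santilli \cite{Santilli}.

Our notation for currents is that of \cite{GMT}, and our lower bounds are instances of the classical calibration argument. We use \cite{BCR} for stratifications and triangulations of semi-algebraic families, and \cite{YC} for their volume and covering estimates.

\section{Tests: Definitions and Elementary Properties}\label{sec:tests}

All currents have compact support. A \emph{semi-algebraic chain} is a finite integer combination of oriented bounded semi-algebraic submanifolds of the same dimension. Such chains are integral currents, and their boundaries and their images under continuous semi-algebraic maps are again semi-algebraic chains; see \cite{Hardt} and \cite[\S 2]{Funk}.

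We need two standard estimates \cite{YC}. If $A$ runs through a semi-algebraic family of sets of dimension at most $j$, then
\begin{equation}\label{eq:crofton}
\mathcal H^j(A)\le C\sum_I \mathcal H^j(\mathrm{pr}_I A),
\end{equation}
where $\mathrm{pr}_I$ runs through the projections onto coordinate $j$-planes and $C$ depends only on the family. Also, a fixed compact semi-algebraic set of dimension at most $j$ is covered by $O(s^{-j})$ balls of radius $s\le 1$.

Suppose that $F(z)$ is a smooth bundle of compact oriented manifolds, possibly with boundary, and that $V$ is a chain in the base. We write $V\ltimes F$ for the chain swept out by the fibers over $V$, oriented with the base first. Thus
\begin{equation}\label{eq:leibniz}
\bd(V\ltimes F)=\bd V\ltimes F+(-1)^{\dim V}\,V\ltimes\bd F.
\end{equation}

Let $H=\{P=0\}\subset\C^n\times\C$ be a reduced algebraic hypersurface. Denote the last coordinate by $y$ and the projection to $\C^n$ by $\pi$. On
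\begin{equation*}
H^\circ=\{P=0,\ \bd P/\bd y\neq0\}
\end{equation*}
the map $\pi$ is a local biholomorphism. We give $H^\circ$ the \emph{flat metric} pulled back by $\pi$, and write $\mass_\pi$ for the mass of the part of a current in $H^\circ$, measured in this metric.

\begin{dfn}
A \emph{$k$-test} on $H$ is a pair $(R,\beta)$, where $R$ is an integral $(k+1)$-current and $\beta$ is a smooth closed real $(k+1)$-form of flat comass at most one, both compactly supported in $H^\circ$. Its \emph{cost} is $\mass_\pi(\bd R)$ and its \emph{value} is $R(\beta)$. It has \emph{radius} $\rho$ if $\pi$ maps both supports into the open ball of radius $\rho$ about the origin.
\end{dfn}

Dilating $\C^n$ by a factor $t$, and renormalizing $\beta$, multiplies the radius, cost and value by $t$, $t^k$ and $t^{k+1}$, respectively.

We call a hypersurface $X\subset\C^{n+1}$ \emph{smooth} if its closure $\overline X\subset\CP^{n+1}$ is nonsingular. We normalize the Fubini--Study metric so that, on the unit ball $B$, its lengths lie between one half of the Euclidean lengths and the Euclidean lengths. The following proposition reduces our theorems to the construction of tests.

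\begin{prop}\label{prop:realize}
Let $n\le k\le 2n-2$, and suppose that a hypersurface of degree at most $d$ in $\C^n\times\C$ carries a $k$-test of radius $1$, cost $\mu$ and value $\nu>0$. Then there are a smooth hypersurface $X\subset\C^{n+1}$ of degree $d$ and an integral current $R'$ in $X\cap B$ such that $T=\bd R'$ satisfies
\begin{equation*}
\mass(T)\le2\mu,\qquad \Fill_X(T)\ge\nu,\qquad \Fill_{\overline X}(T)\ge2^{-k-1}\nu.
\end{equation*}
The first inequality holds in both metrics.
\end{prop}

\begin{proof}
Let $(R,\beta)$ be the test. Choose a relatively compact neighborhood $O\subset H^\circ$ of the two supports whose closure projects into the open unit ball. After multiplying the coordinate $y$ by a small constant, we may assume that $y$ and $dy$ are as small as we like on $O$.

Polynomials of degree $d$ defining smooth hypersurfaces are dense among those of degree at most $d$. Choose one close to $P$ and let $X$ be its zero set. By the implicit function theorem there is an open embedding $O\to X\cap B$ which commutes with $\pi$ and is $C^1$ close to the inclusion. Let $R'$ and $\beta'$ be the images of $R$ and $\beta$. On the image of $O$, the Euclidean metric dominates the flat metric and is arbitrarily close to it. So we may assume that $\mass(\bd R')\le 2\mu$. Moreover, $\beta'$ has Euclidean comass at most $1$ and Fubini--Study comass at most $2^{k+1}$.

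Extend $\beta'$ by zero to $\overline X$ and put $m=2n-k-1$, so that $1\le m\le n-1$. By the Lefschetz hyperplane theorem, every class in $H^m(\overline X;\R)$ is represented by a closed form $\alpha$ on $\CP^{n+1}$. This form is exact on $\C^{n+1}$, which contains the support of $\beta'$, so $\int_{\overline X}\beta'\wedge\alpha=0$. By Poincar\'e duality, $\beta'$ is exact on $\overline X$.

Consequently every current $S$ in $\overline X$ with $\bd S=T$ has $S(\beta')=R'(\beta')=\nu$. The two comass bounds give the two lower bounds.
\end{proof}

The chains that we construct will meet $H\setminus H^\circ$. This is harmless when the intersection has codimension two in the chain.

\begin{prop}\label{prop:cut}
Let $k\ge1$ and let $R$ be a semi-algebraic $(k+1)$-chain in $H$ with $\dim(\spt R\setminus H^\circ)\le k-1$. Let $\beta$ be as in the definition of a test. Then for every $\epsilon>0$ there is a test $(R',\beta)$ with $\spt R'\subset\spt R$, of value $R(\beta)$ and of cost at most $\mass_\pi(\bd R)+\epsilon$.
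\end{prop}

\begin{proof}
The compact set $Z=\spt R\setminus H^\circ$ is covered by $O(s^{1-k})$ balls of radius $s$. By \eqref{eq:crofton}, each concentric ball of radius $2s$ carries Euclidean mass $O(s^{k+1})$ of $R$. Hence the mass of $R$ within distance $s$ of $Z$ is $O(s^2)$.

By slicing \cite[4.2.1]{GMT}, for some $s'\in(0,s)$ the restriction $R'$ of $R$ to $\{\dist(\cdot,Z)>s'\}$ is integral, and $\bd R'$ differs from the restriction of $\bd R$ by a current of Euclidean mass $O(s)$. Flat mass is at most Euclidean mass, so the cost estimate holds for small $s$. Since $\spt\beta$ is compact and misses $Z$, the value is unchanged for small $s$.
\end{proof}

Finally, we may raise $n$ and $k$ together.

\begin{prop}\label{prop:product}
Suppose that $H\subset\C^n\times\C$ carries a $k$-test of radius $\rho$, cost $\mu$ and value $\nu>0$. Then some $H'\subset\C^{n+1}\times\C$ of degree at most $3\deg H$ carries a $(k+1)$-test of radius $\rho+C$, cost at most $C\mu$ and value at least $\nu/C$. Here $C$ depends only on $n$.
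\end{prop}

\begin{proof}
Let $E=\{(t,v):v^2=t^3-t\}$. Since $E^\circ$ is a punctured torus, it carries a closed curve $c$ and a compactly supported closed $1$-form $\varphi$ with $\int_c\varphi=1$. For $\sigma>0$, consider
\begin{equation*}
\Phi:H\times E\to\C^{n+1}\times\C,\qquad \Phi(u,y,t,v)=(u,t,y+\sigma v).
\end{equation*}
This linear map is finite, because $E$ is finite over the $t$-line. Its image $H'$ is therefore a hypersurface of degree at most $3\deg H$.

Let $K\subset H^\circ$ and $K'\subset E^\circ$ be compact sets containing the relevant supports. There is $r>0$ such that, for each $(u,y)\in K$, the points of $H$ over a neighborhood of $u$ with last coordinate within $r$ of $y$ form a single graph. Near the projection of $K'$, the two values of $v$ are bounded and distinct. It follows that, for small $\sigma$, a point of $K\times K'$ is the only preimage of its image, and that $H'$ is a graph near this image. So $\Phi$ embeds a neighborhood of $K\times K'$ as an open subset of $(H')^\circ$, and the flat metric there is the product metric.

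The images of $R\times\llb c\rrb$ and of a fixed multiple of $\beta\wedge\varphi$ form the required test.
\end{proof}

\section{Cycles of Codimension One}

For comparison, we record the one case in which \eqref{eq:question} holds.

\begin{prop}\label{prop:top}
Let $X$ be a closed $n$-dimensional complex submanifold of $\C^N$. If $S$ is an integral $2n$-current in $X$ with $\spt\bd S\subset B$, then $\mass(S)\le\frac1{2n}\mass(\bd S)$.
\end{prop}

\begin{proof}
Write $S=u\llb X\rrb$, where $u$ is a compactly supported function of bounded variation. Let $\xi$ be the tangential part of the position vector. Since $X$ is minimal, $\operatorname{div}\xi=2n$, and $|\xi|\le1$ on the support of $Du$. Therefore
\begin{equation*}
2n\int_X|u|=-\int_X\xi\cdot D|u|\le\int_X|Du|=\mass(\bd S).\qedhere
\end{equation*}
\end{proof}

\section{Failure of Filling Inequalities Independent of the Degree}

Our main result is the following.

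\begin{thm}\label{thm:free}
Let $n\le k\le2n-2$ and $\epsilon>0$. There are a smooth hypersurface $X\subset\C^{n+1}$ and an integral $k$-cycle $T$, bounding an integral current in $X\cap B$, such that
\begin{equation*}
\mass(T)\le\epsilon,\qquad \Fill_X(T)\ge1/\epsilon,\qquad \Fill_{\overline X}(T)\ge1/\epsilon.
\end{equation*}
\end{thm}

We treat $k=2n-2$ first and then derive the other cases from it.

\begin{prop}\label{prop:slits}
Let $n\ge2$. There is a constant $C=C(n)$ such that, for every $\delta\in(0,\frac1{10})$, some hypersurface in $\C^n\times\C$ carries a $(2n-2)$-test of radius $2$, cost at most $C\sqrt\delta$ and value at least $1/(C\sqrt\delta)$.
\end{prop}

In the proof, passing from one link of the chain of sheets to the next costs the perimeter of a sheet. The number of sheets is fixed first. We then pack so many slits into each sheet that their total length makes all the perimeters negligible.

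\begin{proof}[Proof of Proposition \ref{prop:slits}]
Put $a=n-1$ and use coordinates $(z,x)\in\C^a\times\C$. Choose distinct unit vectors $\zeta_0,\dots,\zeta_{N-1}\in\C^a$, with $N\ge3$, which are $\delta$-dense in the unit sphere. The affine holomorphic functions
\begin{equation*}
\ell_j(z)=1-\langle z,\zeta_j\rangle
\end{equation*}
satisfy $0<|\ell_j|<2$ on the open unit ball.

Let $q$ be a large integer. Divide the square of side one centered at $0\in\C$ into $q^2$ equal squares, with centers $c_i$. Set
\begin{equation*}
r=\frac1{8q},\qquad \eta=\frac r{10N},\qquad L=q^2\eta=\frac q{80N},\qquad p_{ij}=c_i+re_j,
\end{equation*}
where $e_j=\exp(2\pi\sqrt{-1}\,j/N)$. The closed discs of radius $6\eta$ about the points $p_{ij}$ are disjoint and lie in the unit disc. For $|z|<1$, let $\sigma_{ij}(z)$ be the segment with endpoints
\begin{equation}\label{eq:ends}
p_{ij}\pm\eta\, e_j\ell_j(z).
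\end{equation}
Take $N$ copies of the $x$-plane, called \emph{sheets} and indexed by $\Z/N$. For every $i$ and $j$, cut sheets $j$ and $j+1$ along $\sigma_{ij}(z)$ and glue them crosswise. This gives a connected branched cover $F(z)$ of $\C$.

\begin{claim}
There are an affine Zariski open set $W\subset\C^a$ containing the open unit ball, a smooth irreducible affine variety $Y$ and a finite map $\pi:Y\to W\times\C$, such that one component of the part of $Y$ over $\{|z|<1\}$ is the family $F(z)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $W$ be the set where the points \eqref{eq:ends} are all distinct; it is the complement of finitely many hyperplanes. Let $U\subset W\times\C$ be the complement of their graphs. Then $U\to W$ is a topological fiber bundle, and it has a section, obtained by taking $x$ real and sufficiently large. So $\pi_1(U)=\Gamma\rtimes\pi_1(W)$, where $\Gamma$ is the finitely generated fundamental group of the fiber over $0$.

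The cover $F(0)$ determines a subgroup $\Gamma_0\subset\Gamma$ of index $N$. There are finitely many such subgroups, so the stabilizer $G\subset\pi_1(W)$ of $\Gamma_0$ has finite index. The finite cover of $U$ belonging to $\Gamma_0\rtimes G$ is algebraic, by the Riemann existence theorem \cite[XII, 5.1]{SGA}.

Let $Y$ be the normalization of $W\times\C$ in this cover. It is smooth, because the branch locus is a disjoint union of smooth hypersurfaces. Over the unit ball the bundle $U$ is trivial, so the component containing $F(0)$ is the family $F(z)$.
\end{proof}

Choose a regular function $g$ on $Y$ which generates its function field over $\C(z,x)$, and let $H$ be the closure of the image of $(\pi,g)$. There is an algebraic hypersurface $\Delta\subset\C^n$ such that $(\pi,g)$ identifies $Y\setminus\pi^{-1}(\Delta)$ with $H\setminus\pi^{-1}(\Delta)$, and the latter lies in $H^\circ$. We carry out the construction on $Y$ and push it forward to $H$ at the end.

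We first construct the chain. Choose $\varrho\in(1-\delta,1)$ and $\kappa\in[2,3]$ so that each of the sets
\begin{equation}\label{eq:walls}
\{|z|=\varrho\},\qquad \{|z|<1,\ |x-p_{i0}|=\kappa\eta|\ell_0(z)|\}
\end{equation}
meets $\Delta$ in real dimension at most $2n-3$. This excludes finitely many values, since a semi-algebraic function on a subset of $\Delta$ has only finitely many fibers of dimension $2n-2$.

Let $D_{ij}(z)$ be the disc of radius $\kappa\eta|\ell_j(z)|$ about $p_{ij}$. It contains $\sigma_{ij}(z)$ in its interior. On sheet $j$, let $\gamma_j(z)$ be the sum over $i$ of the circles $\bd D_{ij}(z)$, and let $\lambda_j$ be the unit circle. All circles are oriented counterclockwise.

For $1\le j\le N-1$, define a compact surface $Q_j(z)\subset F(z)$ as follows. Take the parts of sheets $1,\dots,j$ over the unit disc, remove the interiors of the discs $D_{ij}(z)$ from sheet $j$, and add the discs $D_{i0}(z)$ on sheet $0$. With $Q_0=0$, we have
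\begin{equation*}
\bd Q_j=\gamma_0-\gamma_j+\lambda_1+\dots+\lambda_j\qquad(0\le j\le N-1).
\end{equation*}

Let $\Omega=\{|z|\le\varrho\}$, and let $V_j\subset\bd\Omega$ be the set of points for which $\zeta_j$ is a nearest one of the chosen vectors. As chains, $\bd\Omega=\sum V_j$. On $V_j$ we have
\begin{equation}\label{eq:thin}
|\ell_j(z)|\le|\zeta_j-z|\le2\delta.
\end{equation}
Define the semi-algebraic $(2n-1)$-chain
\begin{equation*}
R=\Omega\ltimes\gamma_0+\sum_jV_j\ltimes Q_j.
\end{equation*}
Since $V_j$ has odd dimension, \eqref{eq:leibniz} gives
\begin{equation}\label{eq:bdR}
\bd R=\sum_jV_j\ltimes\gamma_j-\sum_jV_j\ltimes(\lambda_1+\dots+\lambda_j)+\sum_j\bd V_j\ltimes Q_j.
\end{equation}

The part of the first sum belonging to $D_{ij}$ is parametrized by
\begin{equation*}
(z,\phi)\mapsto\left(z,\ p_{ij}+\kappa\eta\,\ell_j(z)e^{\sqrt{-1}\phi}\right).
\end{equation*}
The derivative in $z$ is bounded, and by \eqref{eq:thin} the derivative in $\phi$ has length at most $6\eta\delta$. So the first sum has flat mass at most $CL\delta$. Each $\lambda_j$ has length $2\pi$ and each $Q_j(z)$ has flat area at most $N\pi$. So the other two sums have flat mass at most a number $K$ which depends on the vectors $\zeta_j$ but not on $q$, $\varrho$ or $\kappa$. We fix $q$ so large that $L\delta\ge\max(K,1)$. Then
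\begin{equation}\label{eq:cost}
\mass_\pi(\bd R)\le CL\delta.
\end{equation}

We now construct the form. Let
\begin{equation*}
A=\{(z,s)\ :\ |z|<\tfrac14,\ |s-r|<\tfrac\eta2\}.
\end{equation*}

\begin{claim}
For $(z,s)\in A$ and each $i$, the circle $|x-c_i|=s$ has a closed lift to $F(z)$, depending smoothly on $(z,s)$, which meets $\gamma_0(z)$ exactly once and transversally. The sign of the intersection does not depend on $i$, $z$ or $s$.
\end{claim}

\begin{proof}[Proof of Claim]
We have $|\ell_j(z)-1|\le\frac14$. Along $\sigma_{ij}(z)$ the distance from $c_i$ is $|r+t\eta\ell_j(z)|$, for $-1\le t\le1$. This function has positive derivative, is at most $r-\frac34\eta$ at $t=-1$, and is at least $r+\frac34\eta$ at $t=1$. Hence the circle crosses each of $\sigma_{i0},\dots,\sigma_{i,N-1}$ exactly once, in that cyclic order, and meets no other slit and no branch point. The lift which arrives at $\sigma_{ij}$ on sheet $j$ leaves on sheet $j+1$, so it closes up after one turn.

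The radius of $D_{i0}(z)$ lies between $\frac32\eta$ and $\frac{15}4\eta$, so the circle crosses $\bd D_{i0}(z)$ transversally in two points. The lift enters on sheet $0$ and leaves on sheet $1$. Only the first crossing lies on $\gamma_0(z)$, and it is always directed into the disc.
\end{proof}

For each $i$, these lifts fill an open subset of $Y$, on which $(z,s)$ is a proper Riemannian submersion onto $A$ for the flat metric. The parameters whose circles meet $\Delta$ form a closed semi-algebraic subset of $A$ of dimension at most $2n-2$, and hence of measure zero. Choose a smooth function $\psi_i:A\to[0,1]$, with compact support disjoint from this subset, whose integral is at least half the volume of $A$. Let $\beta$ be the sum over $i$ of the pullbacks of $\psi_i\,d\mathrm{vol}_A$.

The summands are closed, have comass at most one, and have disjoint compact supports in $Y\setminus\pi^{-1}(\Delta)$. Over $\{|z|<\frac14\}$ the chain $R$ coincides with $\Omega\ltimes\gamma_0$. By the claim, after choosing the orientation of $A$,
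\begin{equation}\label{eq:value}
R(\beta)=\sum_i\int_A\psi_i\ \ge\ q^2\eta/C=L/C.
\end{equation}

Finally, multiply the coordinate $x$ by $\tau=1/(L\sqrt\delta)\le1$ and replace $\beta$ by $\tau\beta$, which has comass at most one in the new flat metric. Every term of \eqref{eq:bdR} has a tangent direction along the $x$-plane, so its mass is multiplied by at most $\tau$. Thus \eqref{eq:cost} and \eqref{eq:value} become the bounds in the statement.

The set $\pi(\spt R)$ lies in the union of the sets \eqref{eq:walls}, and $\pi$ is finite on $Y$. So the image of $R$ in $H$ satisfies the hypothesis of Proposition \ref{prop:cut}, which produces the required test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Put $n_0=k-n+2\ge2$. Start with the test of Proposition \ref{prop:slits} in dimension $n_0$, apply Proposition \ref{prop:product} $n-n_0$ times, and dilate to radius $1$. Since $2n_0-2+(n-n_0)=k$, we obtain a $k$-test in $\C^n\times\C$. Its cost is at most $C\sqrt\delta$ and its value is at least $1/(C\sqrt\delta)$, with $C=C(n)$. Now take $\delta$ small and apply Proposition \ref{prop:realize}.
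\end{proof}

The same examples show that the $L^2$ estimate of the introduction has no analogue for bounded forms in these degrees.

\begin{corr}
Let $n+1\le j\le2n-1$ and $\Lambda>0$. Some smooth hypersurface $X\subset\C^{n+1}$ carries an exact $j$-form of comass at most one, every primitive of which has comass greater than $\Lambda$ somewhere in $X\cap B$.
\end{corr}

\begin{proof}
Take $k=j-1$ and the form $\beta'$ from the proof of Proposition \ref{prop:realize}. If $d\alpha=\beta'$, then $\nu=T(\alpha)\le2\mu\sup_{X\cap B}\|\alpha\|$, and we have just shown that $\nu/\mu$ can be arbitrarily large.
\end{proof}

\section{Failure of Filling Inequalities in a Fixed Degree}

The degrees of the preceding examples grow as $\epsilon\to0$. For cycles of codimension at least three, a fixed degree is enough to defeat any given power law.

\begin{thm}\label{thm:fixed}
Let $n\le k\le2n-3$ and $0<\theta\le1$. There is a degree $d=d(n,\theta)$ with the following property. For every $\Lambda>0$ there are a smooth hypersurface $X\subset\C^{n+1}$ of degree $d$ and a nonzero integral $k$-cycle $T$, bounding an integral current in $X\cap B$, such that $\mass(T)\le1$ and
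\begin{equation*}
\min\{\Fill_X(T),\ \Fill_{\overline X}(T)\}\ \ge\ \Lambda\,\mass(T)^\theta.
\end{equation*}
\end{thm}

\begin{prop}\label{prop:double}
Let $n\ge3$, $a=n-1$ and $k=2n-3$, and let $M$ be a positive integer. There are a hypersurface $H\subset\C^n\times\C$ of degree at most $2aM+3$ and a constant $C$ such that, for all large $t$, $H$ carries a $k$-test of radius $Ct^a$, cost at most $Ct^{a(k-1)-M}$ and value at least $1/C$.
\end{prop}

The chain will be the difference of two sections of a double cover, cut off far from the origin. Along the cut the two sections are joined by very short arcs, and these cancel the bulk of the boundary. A fixed vanishing cycle prevents the chain from being cancelled in the middle.

\begin{proof}[Proof of Proposition \ref{prop:double}]
For $z\in(\C^*)^a$, put $z_0=(z_1\cdots z_a)^{-1}$. For a small $\epsilon>0$, to be fixed in the claim below, set
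\begin{equation*}
f(z,x)=\left((z_1-1)^2+x(x-\epsilon)\right)\prod_{i=0}^a\left(1-xz_i^{-M}\right).
\end{equation*}
Let $H$ be the zero set of the polynomial $(z_1\cdots z_a)^M(y^2-f)$, which is reduced and has degree at most $2aM+3$. We work over $(\C^*)^a$, where $H^\circ$ is given by $y\neq0$. Over $x=0$ there are two sections,
\begin{equation*}
D_\pm=\{x=0,\ y=\pm(z_1-1)\}.
\end{equation*}
For $t\ge2$, let $U_t=\{z:|z_i|\ge1/t\text{ for }0\le i\le a\}$. This is a compact semi-algebraic set, on which $|z_i|\le t^a$.

\begin{claim}
For small $\epsilon$, there is a closed $2a$-form $\beta_0$, compactly supported in the part of $H^\circ$ over the interior of $U_2$, with $\int_{D_+}\beta_0-\int_{D_-}\beta_0=2$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider the smooth quadric $Q=\{y^2=w^2+x(x-1)\}\subset\C^3$. With $u=y-w$ and $v=y+w$, its equation is $uv=x(x-1)$. It contains the lines $L_+=\{x=u=0\}$ and $L_-=\{x=v=0\}$ and the sphere
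\begin{equation*}
\Sigma_0=\{0\le x\le1,\ v=-\bar u,\ |u|^2=x(1-x)\}.
\end{equation*}
The sphere meets the two lines only at the origin, where $(u,v)$ are coordinates on $Q$. Since $v=-\bar u$ on $\Sigma_0$, the two intersections are transverse and have opposite signs. Orient $\Sigma_0$ so that $\Sigma_0\cdot(L_+-L_-)=2$.

The curve $\{y=0\}\subset Q$ is smooth and connected. It is the transverse zero set of a function, so its intersection number with $\Sigma_0$ vanishes. By the Gysin sequence, $\Sigma_0$ is homologous in $Q$ to a compact cycle $\Sigma\subset\{y\neq0\}$. We still have $\Sigma\cdot(L_+-L_-)=2$.

Let $(w,x,y)$ vary in a relatively compact neighborhood of $\Sigma$ in $Q\cap\{y\ne0\}$, let $z_2,\dots,z_a$ be near $1$, and put $z_1=1+\epsilon w$. For small $\epsilon$, the formula
\begin{equation*}
\Bigl(z,\ \epsilon x,\ \epsilon y\prod_{i=0}^a(1-\epsilon xz_i^{-M})^{1/2}\Bigr),
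\end{equation*}
with the principal square roots, defines an open holomorphic embedding into the part of $H^\circ$ over the interior of $U_2$. The preimage of $D_\pm$ is given by $(w,x,y)\in L_\pm$. We take for $\beta_0$ a compactly supported Poincar\'e dual of the image of $\Sigma$.
\end{proof}

Fix such an $\epsilon$, and let $\beta$ be a positive multiple of $\beta_0$ of flat comass at most one. Neither $H$ nor $\beta$ depends on $t$.

Let $\Delta_0\subset(\C^*)^a$ be the set where the polynomial $x\mapsto xf(z,x)$ has a multiple root. It is a proper algebraic subset, so its real dimension is at most $2a-2=k-1$. The boundary $\bd U_t$ has dimension $k$.

For $z\in\bd U_t\setminus\Delta_0$, let $b(z)$ be a root of $f(z,\cdot)$ of least modulus, with ties broken lexicographically. Some $|z_i|$ equals $1/t$, and $z_i^M$ is a root, so
\begin{equation*}
0<|b(z)|\le t^{-M}.
\end{equation*}
Let $s(z)$ be one half of the least distance between two roots of $xf(z,x)$. Consider the loop in the $x$-plane which runs straight from $0$ toward $b(z)$ until it meets the circle $|x-b(z)|=s(z)$, goes once around this circle, and returns along the segment. It lies in $\{|x|\le2t^{-M}\}$, meets no root of $f(z,\cdot)$, and encircles exactly one simple root. It therefore lifts to an arc $\sigma(z)\subset H^\circ$ from $D_-$ to $D_+$.

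Stratify $\bd U_t$ so that the $k$-dimensional strata $V$ miss $\Delta_0$ and the functions $b$ and $s$ are smooth on them. Give these strata the boundary orientation, and let $Z_t$ be the union of the remaining strata. All of these choices can be made semi-algebraically in $t$. Define the semi-algebraic chain
\begin{equation*}
R_t=\llb D_+|_{U_t}\rrb-\llb D_-|_{U_t}\rrb+\sum_VV\ltimes\sigma.
\end{equation*}
The last sum lies over $\bd U_t$, so $R_t(\beta)$ is a positive number independent of $t$.

Since $k$ is odd, \eqref{eq:leibniz} shows that over each stratum $V$ the boundary of the last sum cancels that of the first two terms. Hence
\begin{equation}\label{eq:support}
\pi(\spt\bd R_t)\subset Z_t\times\{|x|\le2t^{-M}\},\qquad \dim Z_t\le k-1.
\end{equation}
The oriented pieces of $R_t$ form a semi-algebraic family, so they admit compatible triangulations with a number of simplices bounded independently of $t$. Thus the multiplicities of $\bd R_t$ are bounded, and its supports belong to one semi-algebraic family. Since $\pi$ is at most two-to-one here,
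\begin{equation*}
\mass_\pi(\bd R_t)\le C\,\mathcal H^k(\pi(\spt\bd R_t)).
\end{equation*}

We estimate the right side by \eqref{eq:crofton}. By \eqref{eq:support}, a projection which uses only real coordinates of $z$ has an image of measure zero. Every other projection has its image in a box with one side at most $4t^{-M}$ and the remaining sides at most $2t^a$. Therefore
\begin{equation*}
\mass_\pi(\bd R_t)\le Ct^{a(k-1)-M}.
\end{equation*}

It remains to check the hypothesis of Proposition \ref{prop:cut}. Near a point $z\notin\Delta_0$, the loops stay a definite distance from the roots of $f$. So $\spt R_t\setminus H^\circ$ lies over $\Delta_0$. It has finite fibers there, and hence has dimension at most $k-1$. Proposition \ref{prop:cut} now gives the required test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $n_0=k-n+3\ge3$ and $M=\lceil 4n^2/\theta\rceil+1$. Start with the tests of Proposition \ref{prop:double} in dimension $n_0$ and apply Proposition \ref{prop:product} $n-n_0$ times. Since $2n_0-3+(n-n_0)=k$, this gives $k$-tests of radius $Ct^n$ on hypersurfaces in $\C^n\times\C$ of degree at most
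\begin{equation*}
d=3^n(2nM+3).
\end{equation*}
After dilation to radius $1$, their costs $\mu_t$ and values $\nu_t$ satisfy
\begin{equation*}
\mu_t\le Ct^{2n^2-M},\qquad \nu_t\ge t^{-2n^2}/C,
\end{equation*}
with $C$ independent of $t$. Since $\theta(M-2n^2)>2n^2$, we have $\mu_t\to0$ and $\mu_t^\theta/\nu_t\to0$ as $t\to\infty$. Proposition \ref{prop:realize} completes the proof.
\end{proof}

\begin{rmk}
The proof of Proposition \ref{prop:realize} applies to every smooth hypersurface whose equation is close enough to the rescaled polynomial $P$. So, for given $\epsilon$ or $\Lambda$, the conclusions of Theorems \ref{thm:free} and \ref{thm:fixed} hold on nonempty open sets of hypersurfaces.
\end{rmk}

\end{document}
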